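# How Much Superflow does a Quench Create in a Wide Annulus?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zurek's estimate of the superflow created by a quench assumes an annulus about one domain wide. We derive the flow at the end of the transition for any bore, walls included, from the nonlinear Landau-Ginzburg equation at weak noise. In a wide capillary slower quenches give *more* flow, and in a wide film the quench rate drops out. In the Gaussian approximation no cooling schedule can exceed a bound set by the geometry.

---

The universe passed through its phase transitions too quickly for its fields to order over large distances. Kibble [1] pointed out that the resulting mismatch of phases leaves topological relics. Zurek [2] proposed a laboratory version: quench an annulus of $^4$He through the $\lambda$-point and measure the flow that appears.

His estimate runs as follows. Let the reduced temperature fall as $-t/\tau_Q$, and let $\xi_0,\tau_0$ be the microscopic length and time. With mean-field exponents, the field leaves equilibrium a time $\bar t=\sqrt{\tau_0\tau_Q}$ before the transition, with correlation length $\bar\xi=\xi_0(\tau_Q/\tau_0)^{1/4}$. Its phase then performs a random walk around the circumference $C$, giving an r.m.s. velocity

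$$\Delta v=\frac{\hbar}{m}\sqrt{\frac{1}{C\xi_s}},\tag{1}$$

with step length $\xi_s=O(\bar\xi)$. The bore $l$ is assumed to be $O(\bar\xi)$ too, which is inconveniently small.

Kavoussanaki and Rivers [3] asked what happens in wider tubes. For a Gaussian field with normalised correlation function $f(r)$ they found

$$\frac1{\xi_s}=2\int_0^\infty dr\,\frac{f'^2}{1-f^2},\tag{2}$$

to be evaluated at the spinodal time $t_{sp}$. They imitated the tube by damping the bulk spectrum by $e^{-k^2l^2}$, and assumed that the nonlinearity freezes the Gaussian pattern. They concluded that the flow depends weakly on the bore at first, with $\xi_s=O(l)$ for large $l$.

Spontaneous currents have since been simulated in one- and two-dimensional rings [4,5] and observed in atomic gases [6,7]. Circulation around loops in bulk fluid has been studied in [8]. The winding of a Gaussian field along one line is well understood [9,10], as is the logarithmic delay of the spinodal time [11]. We know of no calculation of the net flow through a tube of arbitrary bore.

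Our aim is to supply one, without coarse-graining by hand and without assuming Gaussian behaviour. We shall find that $\xi_s$ grows as $l^2$, rather than $l$, in a wide capillary.

Take the tube to be periodic in $x$, with period $C$, ignoring the curvature of the ring. Its cross-section $D\subset\mathbb R^n$ is smooth, bounded and connected, with measure $A$ and linear size $l$. A capillary has $n=2$ and a film has $n=1$. The walls impose either Dirichlet conditions, as for helium, or Neumann conditions. In units of $\bar\xi$ and $\bar t$,

$$\partial_t\phi=\gamma\big(\nabla^2\phi+t\phi-|\phi|^2\phi\big)+\sqrt\varepsilon\,e^{\kappa\nabla^2/2}\eta,\qquad\gamma=1+ic.\tag{3}$$

Here $\eta$ is unit complex white noise, $\kappa>0$ is a fixed ultraviolet cutoff, and $\phi=0$ at a fixed time $t_0<0$. The purely dissipative equation of [3] has $c=0$, and $c\ne0$ adds Gross-Pitaevskii dynamics.

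We divide the current by the equilibrium density, which is $t$. The mean velocity is then $v=\hbar\Theta/mC$, where

$$\Theta=\frac1{tA}\int dx\,d^ny\;\mathrm{Im}(\phi^*\partial_x\phi).\tag{4}$$

Its average vanishes by reflection symmetry, and Eq.1 defines $\xi_s$ through $\langle\Theta^2\rangle=C/\xi_s$. Define $t_{sp}$ as the large root of

$$\varepsilon Ne^{t_{sp}^2}=t_{sp}\,\xi^{n+1},\qquad \xi=2\sqrt{t_{sp}},\qquad N=\int_{t_0}^\infty dt\,e^{-t^2},\tag{5}$$

so that $t_{sp}^2\sim\ln(1/\varepsilon)$.

We let $\varepsilon\to0$ with the tube fixed in units of $\xi$, at times $t=t_{sp}+u/t_{sp}$. We then let $u\to\infty$, which completes the transition, and finally $C/\xi\to\infty$. Let $p_\sigma(y,y')$ be the kernel of $e^{\sigma\nabla^2}$ on $D$, with the given walls, and set

$$h_\sigma(y,y')=\frac{p_\sigma(y,y')}{\sqrt{p_\sigma(y,y)\,p_\sigma(y',y')}}.$$

We shall show that

$$\boxed{\;\frac1{\xi_s}=\frac{\sqrt\pi}{2\xi A^2}\int_Dd^ny\int_Dd^ny'\;\mathrm{Li}_{3/2}\big(h_{\xi^2/2}(y,y')^2\big)\;}\tag{6}$$

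where $\mathrm{Li}_{3/2}(z)=\sum_{j\ge1}z^j/j^{3/2}$. For every $c$ this gives the variance of the limiting distribution of $\Theta$. For $|c|\le\sqrt3$ it also gives the limit of the variance.

We first follow the field through saturation. The idea that small noise supplies a Gaussian seed, which then saturates point by point, goes back to Suzuki [12]. It has been made rigorous for the Allen-Cahn equation with random initial data [13]. Here we need it for Eq.3, in a norm that controls the current.

Measure lengths in units of $\xi$, and put $\phi=\sqrt{t_{sp}\mu}\,e^{ict^2/2}q$ with $\mu=e^{t^2-t_{sp}^2}$. After absorbing the phase into $\eta$, Eqs.3 and 5 give

$$\partial_tq=\frac{\gamma\nabla^2q}{4t_{sp}}-\gamma t_{sp}\mu|q|^2q+\frac{e^{-t^2/2}}{\sqrt N}\,e^{\kappa\nabla^2/8t_{sp}}\eta.\tag{7}$$

The rescaled tube is fixed, so we may use the same $\eta$ for all $\varepsilon$. Setting $\mu=0$ before $t_0$, we have

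$$q(u)=z(u)-\gamma\int_{-\infty}^udu'\,\mu(u')\,S(u-u')\,|q|^2q(u'),\tag{8}$$

where $S(u)=e^{\gamma u\nabla^2/4t_{sp}^2}$ and

$$z=\frac1{\sqrt N}\int_{t_0}^tdt'\,e^{-t'^2/2}\,e^{[\gamma(t-t')+\kappa/2]\nabla^2/4t_{sp}}\,\eta(t').$$

We compare $z$ with

$$\psi=\frac1{\sqrt N}\int_{t_0}^\infty dt'\,e^{-t'^2/2}\,e^{\gamma\nabla^2/4}\,\eta(t').\tag{9}$$

This is a smooth circular Gaussian field with covariance $e^{\nabla^2/2}$, whatever the value of $c$.

We use the norm $\|q\|=\|(1-\nabla^2)q\|_{L^2}$ on fields that obey the wall condition. It is equivalent to the $H^2$ norm. In up to three dimensions it therefore satisfies $\|q_1q_2^*q_3\|\le K\|q_1\|\|q_2\|\|q_3\|$, and Eq.8 has a unique continuous solution for as long as $\|q\|$ stays finite. The operators $S$ are contractions and tend strongly to the identity. We fix $u_1$, consider $u\le u_1$, and write $K$ for constants independent of $\varepsilon$.

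Weyl's law gives $\mathrm{Tr}[(1-\nabla^2)^2e^{\sigma\nabla^2}]\le K(1+\sigma^{-7/2})$. Hence $\langle\|z\|^2\rangle\le Kt_{sp}^{7/2}$ at all times.

For $t\ge t_{sp}/2$, split the integral for $z$ at $t'=t_{sp}/4$. The later part is exponentially small, and the earlier part is smoothed with $\sigma\ge1/8$. Thus $\delta=\|z-\psi\|$ has $\langle\delta^2\rangle\le K$ there. Dominated convergence, mode by mode, gives $\langle\delta^2\rangle\to0$ at fixed $u$. Since $z-\psi$ is Gaussian, higher moments behave in the same way.

Now $\mu\le e^{-3t_{sp}^2/4}$ for $t\le t_{sp}/2$. Afterwards $\mu=e^{2u+u^2/t_{sp}^2}\le Ke^u$. Therefore

$$\int_{-\infty}^{u_1}du\,\mu\,\langle\delta+\delta^3\rangle\to0,\qquad\int_{-\infty}^{u_1}du\,|\mu-e^{2u}|\to0.\tag{10}$$

If we replace $z$, $\mu$, $S$ in Eq.8 by $\psi$, $e^{2u}$, $1$, the solution is

$$q_0=\psi\,\big(1+e^{2u}|\psi|^2\big)^{-\gamma/2}.\tag{11}$$

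The supremum $M$ of $\|q_0\|$ over $u\le u_1$ is almost surely finite. Put $E=(q-z)-(q_0-\psi)$, so that $\|q-q_0\|\le\|E\|+\delta$. Subtracting the two integral equations shows that, while $\|E\|\le1$,

$$\|E(u)\|\le R+K(1+M^2)\int_{-\infty}^udu'\,\mu\,\|E(u')\|,$$

where

$$R=K\int_{-\infty}^{u_1}du'\Big[(1+M^2)\,\mu\,(\delta+\delta^3)+\sup_{u'\le u\le u_1}\big\|\big(\mu S(u-u')-e^{2u'}\big)|q_0|^2q_0(u')\big\|\Big].$$

By Eq.10 and the strong convergence of $S$, $R\to0$ in probability. Gronwall's inequality gives $\|E\|\le R\,e^{K(1+M^2)}$. With probability tending to one, $\|E\|$ therefore never reaches 1, and $q(u_1)\to q_0(u_1)$ in probability.

The $c$-dependent phase in Eq.11 adds only a total $x$-derivative to the current. Hence $\Theta\to\Theta_u$ in probability, where

$$\Theta_u=\frac1A\int_Dd^ny\,\theta_u(y),\qquad\theta_u(y)=\int_0^Cdx\,\frac{\mathrm{Im}(\psi^*\partial_x\psi)}{e^{-2u}+|\psi|^2}.\tag{12}$$

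For $|c|\le\sqrt3$ the moments converge as well. To see this, let $P=\int(|q|^2+|\partial_xq|^2)$, which bounds $|\Theta|/K$. The drift in Eq.7 cannot increase $P$, because

$$\mathrm{Re}\big[\gamma\,\partial_xq^*\,\partial_x(|q|^2q)\big]\ge(2-|\gamma|)\,|q|^2|\partial_xq|^2\ge0.$$

Itô's formula then gives

$$\frac{d}{dt}\langle P^j\rangle^{1/j}\le K_j\,t_{sp}^{5/2}e^{-t^2}.$$

So all moments of $P$ are polynomially bounded in $t_{sp}$, and they grow negligibly after $t_{sp}/2$.

At $t=t_{sp}/2$, Eq.8 gives $\|q-z\|\le1$ unless $K\int du\,\mu(1+\|z\|^3)$ has by then reached 1. By Markov's inequality this has probability $O(e^{-t_{sp}^2/2})$, which overwhelms the polynomial bounds. The moments of $P$ are thus bounded uniformly in $\varepsilon$ from $t_{sp}/2$ onwards, and $\langle\Theta^2\rangle\to\langle\Theta_u^2\rangle$.

We now calculate the variance of Eq.12. A given streamline $y$ almost surely misses the zeroes of $\psi$. So $\theta_u(y)\to\theta(y)=2\pi W(y)$ as $u\to\infty$, where $W(y)$ is the winding number along it. In a wide tube, vortices pass between the streamlines and their windings differ. The flow is the *average* of these windings, and we need their covariance. We follow the method of Le Doussal, Etzioni and Horovitz [9], applied to two different lines.

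Let $\psi_1,\psi_2$ be the values of $\psi$ at $(x,y)$ and $(x',y')$, normalised to unit variance. Their correlation $f(r;y,y')$ is positive and even in $r=x-x'$. Primes on $f$ denote $r$-derivatives.

Put $j_i=\mathrm{Im}(\psi_i^*\partial_x\psi_i)$ and $Z=\psi_1^*\psi_2$. Gaussian regression of the derivatives on $\psi_1,\psi_2$ gives

$$\langle j_1j_2\,|\,\psi_1,\psi_2\rangle=\frac{f'^2(\mathrm{Im}Z)^2}{(1-f^2)^2}-\frac12\Big(f''+\frac{ff'^2}{1-f^2}\Big)\mathrm{Re}Z.$$

Averaged with the weight $e^{-a|\psi_1|^2-b|\psi_2|^2}$, the quantities $\mathrm{Re}Z$ and $(\mathrm{Im}Z)^2$ give $f/Q^2$ and $(1-f^2)/2Q^2$, where $Q=1+a+b+ab(1-f^2)$. Thus

$$\big\langle j_1j_2\,e^{-a|\psi_1|^2-b|\psi_2|^2}\big\rangle=\frac{f'^2-ff''}{2Q^2}.\tag{13}$$

Integrating over $a,b>0$ produces the denominators in Eq.12, provided we insert exponential factors that increase to 1 as $u\to\infty$. We have

$$\int_0^\infty\!\!\int_0^\infty\frac{da\,db}{Q^2}=-\frac{\ln(1-f^2)}{f^2},$$

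which is integrable in $r$, even for $y=y'$. By dominated convergence, $\langle\theta_u(y)\theta_{u'}(y')\rangle$ has a limit as $u,u'\to\infty$. So $\theta_u\to\theta$ in mean square, and

$$\langle\theta(y)\theta(y')\rangle=\frac C2\int_0^Cdr\,(\ln f)''\ln(1-f^2)=C\,F[f],$$

$$F[f]=\int_0^Cdr\,\frac{f'^2}{1-f^2}.\tag{14}$$

In the integration by parts, the boundary term at $r=0$ is at worst $O(r\ln r)$ and drops out. Eq.2 is the case $y=y'$, $C\to\infty$.

Restore the unit of length. The covariance of Eq.9 factorises, so $f=h\,g(r)$, where $h=h_{\xi^2/2}(y,y')$ and $g$ is the $C$-periodic sum of $e^{-r^2/2\xi^2}$, normalised to $g(0)=1$. The mean square of $\theta_u(y)$ is then bounded uniformly in $u$ and $y$, and we may average over the cross-section. For *every* circumference,

$$\frac1{\xi_s}=\frac1{A^2}\int_Dd^ny\int_Dd^ny'\int_{-C/2}^{C/2}dr\,\frac{h^2g'^2}{1-h^2g^2}.\tag{15}$$

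For large $C/\xi$, the ratio $g'^2/(1-h^2g^2)$ is bounded by $K\xi^{-2}e^{-r^2/2\xi^2}$, uniformly in $h\in[0,1]$. We may therefore replace $g$ by $e^{-r^2/2\xi^2}$, with a relative error that vanishes uniformly in the bore. Expanding the denominator,

$$F\to\sum_{j\ge1}h^{2j}\int_{-\infty}^\infty dr\,\frac{r^2}{\xi^4}\,e^{-jr^2/\xi^2}=\frac{\sqrt\pi}{2\xi}\,\mathrm{Li}_{3/2}(h^2).\tag{16}$$

This establishes Eq.6.

To extract its limits we use two standard facts about smooth domains of fixed shape.

The first [14] is that, for $\sigma\le l^2$, the kernel $p_\sigma$ is bounded above and below by expressions

$$K_1\,\beta(y)\beta(y')\,\sigma^{-n/2}\,e^{-|y-y'|^2/K_2\sigma},$$

with constants that depend only on the shape. Here $\beta=1$ for Neumann walls, and $\beta=\min(1,\mathrm{dist}(y,\partial D)/\sqrt\sigma)$ for Dirichlet walls. The factors $\beta$ cancel in $h_\sigma$, leaving

$$h_\sigma(y,y')\le Ke^{-|y-y'|^2/K\sigma}.\tag{17}$$

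The second [15] is that $p_\sigma$ approaches the free heat kernel at points whose distance from the wall is much larger than $\sqrt\sigma$. For a film, both facts follow from the method of images.

Consider first a narrow bore, $l\ll\xi$. Let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of $-\nabla^2$ on $D$, with orthonormal modes $e_j$. Then $h_\sigma$ is the cosine of the angle between the vectors with components $e^{-(\lambda_j-\lambda_1)\sigma/2}e_j/e_1$, evaluated at $y$ and $y'$. The bound on $p_{l^2}$, with $e_1\ge{\rm const}\times\beta$, controls their tails uniformly. Hence

$$\sqrt{1-h^2}=e^{-(\lambda_2-\lambda_1)\xi^2/4}\big(|\chi(y)-\chi(y')|+o(1)\big),$$

where the vector $\chi$ collects the ratios $e_j/e_1$ with $\lambda_j=\lambda_2$. Since $\mathrm{Li}_{3/2}(1-w)=\zeta(3/2)-2\sqrt{\pi w}+O(w)$,

$$\frac\xi{\xi_s}=\frac{\sqrt\pi}2\zeta(3/2)-\pi\,\big(\bar\chi+o(1)\big)\,e^{-(\lambda_2-\lambda_1)\xi^2/4},\tag{18}$$

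where $\bar\chi$ is the average of $|\chi(y)-\chi(y')|$ over $D\times D$.

The first term is Zurek's law, with $\xi_s=0.432\,\xi$. For a circular Dirichlet tube of radius $l$ the exponent is $-2.22\,\xi^2/l^2$. The flow is therefore insensitive to the bore while $l$ is a fraction of $\xi$. For the spinodal times of [3], $\xi$ is nearly $4\bar\xi$, so this supports their use of somewhat wider annuli.

Now consider a wide bore, $l\gg\xi$. Away from the walls $h^2\to e^{-|y-y'|^2/\xi^2}$. Eq.17, with $\mathrm{Li}_{3/2}(h^2)\le\zeta(3/2)h^2$, allows dominated convergence in Eq.6. Integrating the series term by term, we find for either kind of wall

$$\frac1{\xi_s}\sim\frac{\sqrt\pi}{2\xi A}\,(\pi\xi^2)^{n/2}\,\zeta\Big(\frac{n+3}2\Big).\tag{19}$$

The scaling is easily understood. Each streamline has variance $O(C/\xi)$, but the flow averages over $A/\xi^n$ nearly independent bundles of them.

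For a film of width $l$, the length $\xi$ cancels. The mean winding number $\bar W=\Theta/2\pi$ satisfies

$$\langle\bar W^2\rangle\sim\frac\pi{48}\,\frac Cl,\tag{20}$$

whatever the quench rate. The same constant can be read off from the second moment of the bulk vortex-charge correlation of [16].

For a circular capillary of radius $l$,

$$\xi_s\sim\frac2{\sqrt\pi\,\zeta(5/2)}\,\frac{l^2}\xi=0.841\,\frac{l^2}\xi.\tag{21}$$

By contrast, the damping used in [3] replaces $\xi^2$ by $\xi^2+2l^2$ in Eq.2, which gives $\xi_s\sim0.611\,l$. That prescription smooths the field before its phase is taken, whereas the current averages the phase gradient. It overestimates $\Delta v$ by a factor that grows as $\sqrt{l/\xi}$.

Eqs.18 and 21 show that, in a given capillary, the flow is largest when $\xi$ is of order $l$. We might hope to do better with a cleverer quench. Within the Gaussian approximation this is impossible, beyond a constant factor.

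To see this, drop the cubic term in Eq.3. Replace $t$ by an arbitrary function $\alpha(t)$, which may include a spatially uniform back-reaction, and let the noise strength vary too. At any time the covariance is

$$\int_{t_0}^tdt'\,\varepsilon(t')\,e^{2\int_{t'}^t\alpha}\;e^{[2(t-t')+\kappa]\nabla^2}=\int d\nu(\sigma)\,e^{\sigma\nabla^2},\tag{22}$$

for a positive measure $\nu$ with compact support in $(0,\infty)$. As in [3], we take the flow from the phase of this field, so that $\Theta=A^{-1}\int_D\theta(y)\,d^ny$. The derivation of Eq.14 applies unchanged.

Let $f_\sigma$ be the normalised correlation for a single $\sigma$. Let $\rho_y(\sigma)\,d\nu$ be the fraction of the variance at $y$ that it contributes. Then

$$f=\int d\nu\,\omega f_\sigma,\qquad\omega=\sqrt{\rho_y\rho_{y'}}\le\tfrac12(\rho_y+\rho_{y'}),$$

so that $\int d\nu\,\omega\le1$. Two applications of the Cauchy-Schwarz inequality give

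$$f'^2\le\int d\nu\,\omega\,\frac{f_\sigma'^2}{1-f_\sigma^2}\;\int d\nu\,\omega\,(1-f_\sigma^2),\qquad\int d\nu\,\omega\,(1-f_\sigma^2)\le1-f^2.$$

Hence $F[f]\le\int d\nu\,\omega F[f_\sigma]$. Now use the symmetry in $y,y'$, and Eq.16 with $\xi^2=2\sigma$. As $C\to\infty$,

$$\frac1{\xi_s}\le\frac1{A^2}\int_Dd^ny\int d\nu\,\rho_y(\sigma)\,I(\sigma,y),$$

$$I(\sigma,y)=\sqrt{\frac\pi{8\sigma}}\int_Dd^ny'\,\mathrm{Li}_{3/2}(h_\sigma^2).\tag{23}$$

The integral in $I$ never exceeds $\zeta(3/2)A$. By Eq.17, it is also at most $K\sigma^{n/2}$ for $\sigma\le l^2$. So $I/A\le B/l$ for all $\sigma$ and $y$, and

$$\Delta v\le\frac\hbar m\sqrt{\frac B{Cl}}.\tag{24}$$

The constant $B$ depends only on the shape and the kind of wall, and not on the schedule, the cutoff or the time of observation. The dependence on $l$ is optimal, since Eq.6 attains it at $\xi=l$.

For a convex cross-section with Neumann walls we can give $B$ explicitly. The Li-Yau inequality [17] implies that $\sigma^{n/2}p_\sigma(y,y)$ is nondecreasing, so $p_\sigma(y,y)\ge(4\pi\sigma)^{-n/2}$. Therefore

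$$\int_Dd^ny'\,h_\sigma^2\le(4\pi\sigma)^{n/2}\,\frac{p_{2\sigma}(y,y)}{p_\sigma(y,y)}\le(4\pi\sigma)^{n/2}.$$

The two bounds on $I$ meet at $(4\pi\sigma)^{n/2}=A$, giving

$$\frac1{\xi_s}\le\frac{\pi\,\zeta(3/2)}{\sqrt2\,A^{1/n}}.\tag{25}$$

For a circular tube we may thus take $B=3.28$.

For a film whose width tends to infinity at fixed schedule, $I\to\pi^3/12$ away from the walls, and $I$ stays bounded near them. Eq.23 then shows that Eq.20 is itself the largest value that any schedule can give.

In physical units $\xi=2\bar\xi\sqrt{t_{sp}/\bar t}$, which is proportional to $\tau_Q^{1/4}$ up to logarithms. Our final result for a circular capillary is

$$\Delta v\simeq\begin{cases}1.52\,\dfrac\hbar m\,\dfrac1{\sqrt{C\xi}}\;\propto\;\tau_Q^{-1/8},&l\ll\xi,\\[3mm]1.09\,\dfrac\hbar{ml}\,\sqrt{\dfrac\xi C}\;\propto\;\tau_Q^{+1/8},&l\gg\xi,\end{cases}\tag{26}$$

with Eq.6 giving the whole crossover. As an illustration, take $^4$He with $C=1$ cm and $\xi=0.2\,\mu$m. A narrow tube gives $0.05$ cm/s. A tube of radius $10\,\mu$m gives $8\times10^{-4}$ cm/s, eight times less than coarse-graining suggests.

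Two limitations should be kept in mind. First, Eq.6 is exact only at weak noise. Helium quenches pass through the Ginzburg regime, so for helium these numbers are only a guide.

Second, like [3], we have calculated the flow when the transition completes. The Gross-Pitaevskii terms in Eq.3 conserve the total current, but dissipative motion of the vortices will change it later. We have not determined the integer winding that remains in a wide annulus after the last vortex has gone. The reversal of the exponent in Eq.26 should be sought in the angular momentum of the newly formed superfluid.

---

**References**

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] W. H. Zurek, Nature **317**, 505 (1985); Phys. Rep. **276**, 177 (1996).

[3] E. Kavoussanaki and R. J. Rivers, *Can we Measure Superflow on Quenching $^4$He?*, arXiv preprint (January 1999).

[4] A. Das, J. Sabbatini and W. H. Zurek, Sci. Rep. **2**, 352 (2012).

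[5] T. Bland, Q. Marolleau, P. Comaron, B. A. Malomed and N. P. Proukakis, arXiv:1911.12802.

[6] L. Corman *et al.*, Phys. Rev. Lett. **113**, 135302 (2014).

[7] D. G. Allman, P. Sabharwal and K. C. Wright, arXiv:2310.15348.

[8] W. H. Zurek, arXiv:1305.4695; M. Massaro, S.-H. Shinn, M. Thudiyangal and A. del Campo, arXiv:2508.11047.

[9] P. Le Doussal, Y. Etzioni and B. Horovitz, arXiv:0904.0582. For spatial phase correlations see also B. A. van Tiggelen, D. Anache and A. Ghysels, arXiv:cond-mat/0601706.

[10] J. Buckley and N. Feldheim, Probab. Theory Relat. Fields **172**, 583 (2018).

[11] G. D. Lythe, Phys. Rev. E **53**, R4271 (1996); E. Moro and G. Lythe, Phys. Rev. E **59**, R1303 (1999).

[12] M. Suzuki, Prog. Theor. Phys. **56**, 77 (1976).

[13] M. Hairer, K. Lê and T. Rosati, Probab. Theory Relat. Fields **186**, 957 (2023).

[14] E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989). For Dirichlet walls: Q. S. Zhang, J. Differential Equations **182**, 416 (2002); R. Song, Probab. Theory Relat. Fields **128**, 606 (2004). For Neumann walls: M. Choulli and L. Kayser, arXiv:1301.2906.

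[15] L. Li and A. Strohmaier, J. Spectr. Theory **6**, 903 (2016).

[16] B. I. Halperin, in *Physics of Defects*, Les Houches XXXV (North-Holland, 1981); F. Liu and G. F. Mazenko, Phys. Rev. B **46**, 5963 (1992); M. R. Dennis, arXiv:math-ph/0302024.

[17] P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986).
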